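\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[The optimal BG inequality]{The optimal Bogomolov--Gieseker inequality on surfaces not of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcM}{\mathcal{M}}
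\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\begin{abstract}
We determine the best possible correction term in the Bogomolov--Gieseker
inequality on every smooth projective surface not of general type,
in every positive characteristic $p$.
On a quasi-elliptic surface it is given by the self-intersection of the
curve of cusps, and it is attained by a vector bundle of rank $p$.
It is unbounded on surfaces with fixed Chern numbers, which corrects
a formula in the literature.
We also obtain the sharp range for the construction of
Bridgeland stability conditions on these surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A slope semistable sheaf $E$ on a smooth complex projective surface satisfies
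the Bogomolov--Gieseker (BG) inequality \cite{bog78, gie79}
\[
\Delta(E):=\ch_1(E)^2-2\ch_0(E)\ch_2(E) \geq 0.
\]
Raynaud's counterexamples to Kodaira vanishing \cite{ray78} show that this fails
in characteristic $p>0$. Koseki \cite{kos20} proposed to replace it by an inequality
\begin{equation} \label{eq:bg}
\Delta(E)+C\ch_0(E)^2 \geq 0,
\end{equation}
with $C$ depending only on the birational class of the surface.
An inequality of this shape is what the construction of
Bridgeland stability conditions requires.
He also raised the problem of finding the best possible form of the inequality.

For a smooth projective surface $T$, write $c(T)$ for the least constant $C$
such that (\ref{eq:bg}) holds for all slope semistable torsion free sheaves on $T$.
It does not depend on the polarization (Proposition \ref{prop:inv}).
Langer \cite{lan16} showed that $c(T)=0$ unless $T$ is of general type,
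or is quasi-elliptic of Kodaira dimension one.
We compute $c(T)$ in the second case, with no restriction on the fibers,
and so obtain the following.

\begin{thm}[Theorems \ref{thm:upper} and \ref{thm:extremal}] \label{thm:main}
Let $T$ be a smooth projective surface, not of general type,
over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item Suppose that $T$ is quasi-elliptic of Kodaira dimension one.
Let $S$ be its minimal model and $\Sigma \subset S$ the curve of cusps. Then
\[
c(T)=\max\left\{0,\ -\frac{\Sigma^2}{p^2}-\chi(\mcO_S)\right\}.
\]
If $c(T)>0$, there is a vector bundle $E$ of rank $p$ on $S$ with
$\Delta(E)=-c(T)p^2$ which is slope stable for every ample divisor.
\item In all other cases $c(T)=0$.
\end{enumerate}
\end{thm}

Thus, on a surface not of general type, the BG inequality holds in all ranks
if and only if it holds in rank $p$.
When the fibration $S \to B$ has no multiple fibers and $B$ has genus $g$,
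the formula becomes
\begin{equation} \label{eq:nomult}
c(S)=\frac{p-1}{p^2}\max\left\{0,\ 2g-2-p\chi(\mcO_S)\right\}.
\end{equation}
In particular the failure of the BG inequality is not controlled by the Chern numbers:

\begin{thm}[Theorem \ref{thm:example}] \label{thm:exintro}
In each of the characteristics $2$ and $3$ there are minimal surfaces $S_i$,
all with the same Chern numbers and with $\chi(\mcO_{S_i})>0$,
such that $c(S_i) \to \infty$.
\end{thm}

Theorem \ref{thm:main} also tells us exactly when the usual central charges
give stability conditions.

\begin{thm}[Theorem \ref{thm:stab}] \label{thm:stabintro}
Let $S$ be a minimal quasi-elliptic surface of Kodaira dimension one with $c(S)>0$,
let $H$ be an ample divisor, and let $a$ be a real number. The functions
\[
-\ch_2^{\beta}+a\ch_0+\sqrt{-1}H\ch_1^{\beta}
\]
define stability conditions on the tilted hearts $\Coh^{H, \beta}(S)$ for all
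$\bQ$-divisors $\beta$ if and only if $a>c(S)/2$.
\end{thm}

These results answer Koseki's problem only in part.
We do not determine $c(T)$ for surfaces of general type,
and our method, which depends on a fibration of arithmetic genus one,
does not apply to them.

\subsection{Idea of proof}
Since $c(S)$ is independent of the polarization, we may polarize by a fiber.
It then suffices to treat bundles $E$ that are stable on the generic fiber.
The endomorphisms of the generic fiber of $E$ form the function field of a
curve $B'$ over $B$, and relative duality bounds $\chi(E, E)$
in terms of the covering $B' \to B$.
If the covering is separable, its ramification absorbs the contribution of
the multiple fibers. If it is inseparable there is no such cancellation,
and the largest bound occurs for the Frobenius covering.

The curve of cusps is a copy of the Frobenius covering inside $S$.
To reach the bound, we identify $S$ with a moduli space of sheaves on its own fibers
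and take the Fourier--Mukai transform of $\mcO_\Sigma$.
This is a bundle $E$ of rank $p$ with $\chi(E, E)=-\Sigma^2$.

\subsection{Relation with the existing works}
Theorem \ref{thm:main} (2) is Langer's theorem \cite[Theorem 7.1]{lan16},
and the invariance properties in Section \ref{sec:pre}
come from \cite[Section 6]{lan16} and \cite[Section 3.2]{kos20}.
Rank two bundles violating the BG inequality were studied by
Shepherd-Barron \cite{sb91}; see \cite{muk13} for the related failure of Kodaira vanishing.

For quasi-elliptic surfaces, \cite[Theorem 1.1 (2)]{kos20} gives
the constant $2-\chi(\mcO_S)$.
By Theorem \ref{thm:exintro}, neither this nor any other function of the Chern numbers
is a valid constant. The argument there uses the estimate
$\hom(E, E)+\hom(E, E(K_S)) \leq 2$, which fails because
$\hom(E, E(K_S)) \geq p_g(S)$.
The variant of that constant quoted in \cite[Section 2]{yz26} needs the same correction.
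For the existence of stability conditions on these surfaces,
it is enough to substitute $c(S)$ for it.

The description of fiberwise semistable bundles by coverings of the base
follows the idea of spectral curves \cite{fmw99}.
The transform in Section \ref{sec:extremal} is Bridgeland's construction for
complex elliptic surfaces \cite{bri98} (see also \cite{bm02}).
We prove what we need of it, since our fibers are non-smooth and may be wild.

\subsection{Plan of the paper}
Section \ref{sec:pre} collects facts on slope stability and quasi-elliptic surfaces.
We prove the inequality in Section \ref{sec:upper} and its optimality in
Section \ref{sec:extremal}. Section \ref{sec:example} contains the examples,
and Section \ref{sec:stab} the application to stability conditions.

\begin{NaC}
The base field $k$ is algebraically closed of characteristic $p>0$.
A \emph{polarization} on a surface is a nef $\bQ$-divisor that is not numerically trivial.
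For a polarization $L$ and a torsion free sheaf $E$ we put $\mu_L(E):=L\ch_1(E)/\ch_0(E)$.
We write $\ch^{\beta}:=e^{-\beta}\ch$ and $\chi(E, E'):=\sum(-1)^i\dim\Ext^i(E, E')$.
\end{NaC}

\section{Preliminaries} \label{sec:pre}

\subsection{The optimal constant}
Let $T$ be a smooth projective surface. The Riemann--Roch theorem gives
\begin{equation} \label{eq:rr}
\chi(E, E)=\chi(\mcO_T)\ch_0(E)^2-\Delta(E).
\end{equation}
A torsion free sheaf satisfies $\Delta(E) \geq \Delta(E^{**})$.
In particular $\Delta(E) \geq 0$ in rank one.

\begin{defin}
For a polarization $L$, let $c(T, L) \in [0, \infty]$ be the supremum of
$-\Delta(E)/\ch_0(E)^2$ over all $\mu_L$-semistable torsion free sheaves $E \neq 0$.
\end{defin}

\begin{lem} \label{lem:ext}
Let $0 \to E_1 \to E \to E_2 \to 0$ be an exact sequence of torsion free sheaves
of positive ranks $r_1, r, r_2$, with $\mu_L(E_1)=\mu_L(E_2)$ for a polarization $L$. Then
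\[
\frac{\Delta(E)}{r} \geq \frac{\Delta(E_1)}{r_1}+\frac{\Delta(E_2)}{r_2}.
\]
The inequality is strict if $L$ is ample and
$\xi:=\ch_1(E_1)/r_1-\ch_1(E_2)/r_2$ is not numerically trivial.
\end{lem}
\begin{proof}
The difference of the two sides is $-r_1r_2\xi^2/r$.
Since $L\xi=0$, the Hodge index theorem gives both statements.
\end{proof}

\begin{lem} \label{lem:wall}
Let $L, L'$ be polarizations, and let $E$ be $\mu_{L'}$-semistable
but not $\mu_L$-semistable.
Then there are a rational number $t \in (0, 1]$ and a saturated subsheaf $G \subset E$
with $\mu_L(G)>\mu_L(E)$, such that $G$, $E$ and $E/G$ are semistable of the same slope
for $tL'+(1-t)L$.
\end{lem}
\begin{proof}
For $0 \neq G \subset E$ put $u=\mu_L(G)-\mu_L(E)$ and
$v=\mu_{L'}(E)-\mu_{L'}(G) \geq 0$.
These numbers have bounded denominators, and $u$ is bounded above.
Hence $u/(u+v)$ attains a maximum $t$ on the subsheaves with $u>0$.
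Saturating does not decrease this ratio, so the maximum is attained at a saturated $G$.
Every subsheaf satisfies $(1-t)u-tv \leq 0$, with equality for $G$.
\end{proof}

\begin{prop}[cf.\ \cite{lan16, kos20}] \label{prop:inv}
The number $c(T):=c(T, L)$ is independent of $L$ and is a birational invariant of $T$.
\end{prop}
\begin{proof}
Suppose that (\ref{eq:bg}) holds for $\mu_L$-semistable sheaves.
We prove it for all polarizations $L'$ at once, by induction on the rank.
A $\mu_{L'}$-semistable sheaf is either $\mu_L$-semistable or is an extension as in
Lemma \ref{lem:wall}. In the second case we apply the induction hypothesis
and Lemma \ref{lem:ext}.

Let $\psi \colon T' \to T$ be the blow-up of a point, with exceptional curve $D$,
and let $H$ be ample on $T$.
A bundle $E$ on $T'$ is $\mu_{\psi^*H}$-semistable if and only if
$G:=(\psi_*E)^{**}$ is $\mu_H$-semistable.
Pulling back bundles therefore gives $c(T') \geq c(T)$.
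Conversely, let $E$ have rank $r$. After twisting by a multiple of $D$ we have
$\ch_1(E)=\psi^*\ch_1(G)+bD$ with $0 \leq b<r$.
From $\chi(E) \leq \chi(\psi_*E) \leq \chi(G)$ and Riemann--Roch we get
$\ch_2(G) \geq \ch_2(E)+b/2$. Hence
$\Delta(G) \leq \Delta(E)+b^2-rb \leq \Delta(E)$, and $c(T') \leq c(T)$.
\end{proof}

We use the following theorem, which gives Theorem \ref{thm:main} (2).

\begin{thm}[{\cite[Theorem 7.1]{lan16}}]
If $T$ is neither of general type nor quasi-elliptic of Kodaira dimension one,
then $c(T)=0$.
\end{thm}

\subsection{Quasi-elliptic surfaces}
From now on, $S$ is a minimal surface of Kodaira dimension one with a
quasi-elliptic fibration $f \colon S \to B$.
So $p \in \{2, 3\}$, and a general fiber $F$ is an integral rational curve
of arithmetic genus one with a cusp.
Let $g$ be the genus of $B$, let $K:=k(B)$, and let $S_\eta$ be the generic fiber.
It is a regular, geometrically integral curve over $K$. We abbreviate $\chi:=\chi(\mcO_S)$.

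Let $m_iF_i=f^{-1}(b_i)$ be the multiple fibers, and let $\tau$ be the length of the torsion
of $R^1f_*\mcO_S$. The canonical bundle formula \cite[Theorem 2]{bm77} states that
\begin{equation} \label{eq:canonical}
\omega_S \cong f^*M \otimes \mcO_S\Big(\sum_i a_iF_i\Big), \quad
0 \leq a_i<m_i, \quad \deg M=2g-2+\chi+\tau.
\end{equation}
Thus $K_S \equiv dF$, where $d:=\deg M+\sum_i a_i/m_i$ is positive.

The fibers are rational, so the Albanese map factors through $B$ and $b_1(S)=2g$.
Since $b_2(S) \geq 2$, Noether's formula gives
\begin{equation} \label{eq:noether}
12\chi=2-2b_1(S)+b_2(S) \geq 4-4g.
\end{equation}

The \emph{curve of cusps} $\Sigma$ is the closure of the set of singular points of general fibers.
The map $\Sigma \to B$ is purely inseparable of degree $p$ \cite[Proposition 3]{bm76}.
The morphism $f$ is not smooth at any point $x \in \Sigma$, so the fiber through $x$
has multiplicity at least two there. Hence
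$2\operatorname{mult}_x\Sigma \leq \Sigma F=p \leq 3$.
It follows that $\Sigma$ is smooth of genus $g$, and by adjunction
\begin{equation} \label{eq:sigma}
-\Sigma^2=pd-(2g-2).
\end{equation}
If there are no multiple fibers, then $\tau=0$ and $d=2g-2+\chi$.
This is how (\ref{eq:nomult}) follows from Theorem \ref{thm:main}.

For a power $q \geq p$ of $p$, put
\[
h(q):=\frac{qd-(2g-2)}{q^2}, \qquad \text{so that} \qquad h(p)=-\frac{\Sigma^2}{p^2}.
\]

\begin{lem} \label{lem:h}
We have $h(p)>0$, and $h(q) \leq h(p)$ for all such $q$.
\end{lem}
\begin{proof}
We claim that $d \geq \frac56(2g-2)$. This is clear for $g \leq 1$.
For $g \geq 2$ it follows from $d \geq 2g-2+\chi$ and (\ref{eq:noether}).
Together with $d>0$ it gives $h(p)>0$.
If $q \geq p^2$, then $1/p+1/q \leq 3/4$, and
\[
h(p)-h(q)=\Big(\frac1p-\frac1q\Big)\Big(d-(2g-2)\Big(\frac1p+\frac1q\Big)\Big)>0. \qedhere
\]
\end{proof}

\section{BG inequality on quasi-elliptic surfaces} \label{sec:upper}

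\subsection{Statement of the theorem}

\begin{thm} \label{thm:upper}
We have $c(S) \leq \max\{0,\ h(p)-\chi\}$.
\end{thm}

By Proposition \ref{prop:inv} we may use the polarization $F$.
A torsion free sheaf $E$ is $\mu_F$-(semi)stable if and only if
its restriction $E_\eta$ to $S_\eta$ is (semi)stable.
We pass to Jordan--H\"older factors by Lemma \ref{lem:ext}, and then to double duals.
In view of (\ref{eq:rr}), it remains to prove the following.

\begin{prop} \label{prop:stable}
Let $E$ be a vector bundle of rank $r$ on $S$ such that $E_\eta$ is stable. Then
\[
\frac{\chi(E, E)}{r^2} \leq \max\{\chi,\ h(p)\}.
\]
\end{prop}

\subsection{The curve of endomorphisms}
Let $E$ be as in Proposition \ref{prop:stable}.
The algebra $K':=\End(E_\eta)$ is a finite dimensional division algebra over $K$.
By Tsen's theorem it is a field.
Put $n:=[K':K]$, and let $\nu \colon B' \to B$ be the corresponding covering of
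smooth projective curves. Let $g'$ be the genus of $B'$, and $e_x$ the ramification index at $x \in B'$.
As $S_\eta$ is geometrically integral, $k(S) \otimes_K K'$ is a field of degree $n$ over $k(S)$.
It acts on the generic stalk of $E$, so $n$ divides $r$.

\begin{lem} \label{lem:key}
Let $\ell$ be the length of the torsion of $R^1f_*\sEnd(E)$, and put
\[
D:=\sum_i\sum_{\nu(x)=b_i}\left\lfloor \frac{e_xa_i}{m_i} \right\rfloor x.
\]
Then $\chi(E, E) \leq 2-2g'+n\deg M+\deg D-\ell$.
\end{lem}
\begin{proof}
Put $\mcA:=f_*\sEnd(E)$ and $\mcB:=f_*\big(\sEnd(E)(\sum a_iF_i)\big)$.
Both are coherent subsheaves of rank $n$ of the constant sheaf $K'$ on $B$.
By relative duality and (\ref{eq:canonical}),
\[
\sHom\big(R^1f_*\sEnd(E),\ \omega_B\big) \cong f_*\big(\sEnd(E) \otimes \omega_S\big) \cong \mcB \otimes M.
\]
Hence $\chi(R^1f_*\sEnd(E))=\ell-\chi(\mcB \otimes M)$, and
\[
\chi(E, E)=\chi(\mcA)+\chi(\mcB \otimes M)-\ell.
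\]

Since $\mcA$ is a finite $\mcO_B$-algebra, we have $\mcA \subset \nu_*\mcO_{B'}$.
The quotient has finite length, so $\chi(\mcA) \leq 1-g'$.
Away from the points $b_i$ we have $\mcB=\mcA$.
Let $t$ be a uniformizer at $b_i$ and let $\phi \in \mcB_{b_i}$.
Then $t^{a_i}\phi^{m_i}$ is a regular endomorphism of $E$ near the fiber, so it lies in $\mcA_{b_i}$.
Therefore $m_i\operatorname{ord}_x(\phi)+a_ie_x \geq 0$ for every $x$ over $b_i$.
This shows that $\mcB \subset \nu_*\mcO_{B'}(D)$, whence
$\chi(\mcB \otimes M) \leq 1-g'+n\deg M+\deg D$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stable}}
We distinguish three cases.

\smallskip
\noindent\emph{Case 1: $K'/K$ is not separable.}
Write $n=n_sq$, where $n_s$ is the separable degree and $q \geq p$.
A purely inseparable covering does not change the genus, so the Hurwitz formula gives
$2g'-2 \geq n_s(2g-2)$. We also have $n\deg M+\deg D \leq nd$.
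By Lemmas \ref{lem:key} and \ref{lem:h},
\[
\chi(E, E) \leq n_s\big(qd-(2g-2)\big)=n_sq^2h(q) \leq n_sq^2h(p) \leq r^2h(p).
\]

\smallskip
\noindent\emph{Case 2: $K'/K$ is separable and $n=r$.}
Let $K''/K$ be the Galois closure. The curve $S_\eta \otimes_K K''$ is regular.
It is therefore the generic fiber of a fibration on a smooth projective surface $S''$
with a generically finite morphism $\rho \colon S'' \to S$.
On this curve, $E_\eta \otimes_K K''$ is the direct sum of the $r$ eigenbundles of $K'$.
They are conjugate line bundles, so they have the same degree.
Thus $\rho^*E$ has a filtration whose factors are torsion free of rank one
and have the same $\mu_{\rho^*F}$-slope.
By Lemma \ref{lem:ext}, $\deg\rho \cdot \Delta(E)=\Delta(\rho^*E) \geq 0$.
So $\chi(E, E) \leq r^2\chi$.

\smallskip
\noindent\emph{Case 3: $K'/K$ is separable and $r \geq 2n$.}
Since $a_i<m_i$, we have $\lfloor e_xa_i/m_i \rfloor \leq e_x-1$.
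The Hurwitz formula therefore gives $2g'-2 \geq n(2g-2)+\deg D$.
With $u:=\chi+\tau$, Lemma \ref{lem:key} becomes
\begin{equation} \label{eq:sep}
\chi(E, E) \leq nu-\ell.
\end{equation}

Suppose first that $p=3$ and $r=2$. Then $n=1$, and $\mcO_S$ is a direct summand of $\sEnd(E)$.
So $\ell \geq \tau$ and $\chi(E, E) \leq \chi$.
The assertion follows, as $\chi/4 \leq \max\{\chi, 0\}$ and $h(p)>0$.

In all other cases $n/r^2 \leq 1/(2p)$.
If $u \leq 0$ we are done, again because $h(p)>0$.
So let $u>0$. By (\ref{eq:sep}) it suffices to show that $u/(2p) \leq \max\{\chi, h(p)\}$.
From $d \geq 2g-2+u$ we get
\[
h(p) \geq \frac{u}{p}+\frac{(p-1)(2g-2)}{p^2}.
\]
This settles the case $g \geq 1$.
If $g=0$, then $\chi \geq 1$ by (\ref{eq:noether}), and $h(p) \geq u/p-1$.
Now $u/(2p) \leq \chi$ when $u \leq 2p$, and $u/(2p) \leq h(p)$ when $u \geq 2p$.
This proves Proposition \ref{prop:stable}, and with it Theorem \ref{thm:upper}. \qed

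\section{Construction of extremal bundles} \label{sec:extremal}

The following theorem, together with Theorem \ref{thm:upper} and
Proposition \ref{prop:inv}, proves Theorem \ref{thm:main} (1).

\begin{thm} \label{thm:extremal}
There is a $\mu_F$-stable vector bundle $E$ of rank $p$ on $S$ with
\[
\Delta(E)=p^2\chi+\Sigma^2.
\]
If this number is at most zero, then $E$ is $\mu_H$-stable for every ample divisor $H$.
\end{thm}

\subsection{Sheaves on the fibers}
Fix an ample divisor $A$. Let $\mcM$ be the moduli scheme of $A$-semistable
pure sheaves on $S$ with Hilbert polynomial $m \mapsto (AF)m-1$.
It is projective \cite{lan04}.
Because the Euler characteristic is $-1$, all these sheaves are stable
and there is a universal sheaf $\mcP$ on $\mcM \times S$.
The tangent space at a point $y$ is $\Ext^1(\mcP_y, \mcP_y)$.
See \cite[Sections 4.5 and 4.6]{hl10} for these facts.

Let $B^\circ \subset B$ be the open set over which the fibers are integral,
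and put $S^\circ:=f^{-1}(B^\circ)$.
For $x \in S^\circ$, let $F_x$ be the fiber through $x$, and $I_x \subset \mcO_{F_x}$ the ideal of $x$.
The sheaves $I_x$ are stable. They form a flat family, namely the ideal of the diagonal in
$S^\circ \times_{B^\circ} S^\circ$. We obtain a morphism $j \colon S^\circ \to \mcM$.
Let $Y$ be the closure of its image, with the reduced structure.

\begin{lem} \label{lem:Y}
\begin{enumerate}
\item For $y \in Y$ we have $\mcP_y \otimes \omega_S \cong \mcP_y$.
For $y, y' \in Y$, the groups $\Ext^i(\mcP_y, \mcP_{y'})$, $i=0, 1, 2$,
have dimensions $1, 2, 1$ if $y=y'$, and vanish otherwise.
\item $Y$ is a smooth surface and a connected component of $\mcM$,
and $j$ is an open immersion.
\item There is a morphism $f' \colon Y \to B$ with $f'j=f$, such that
$\mcP_y$ is supported on the fiber of $f$ over $f'(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
The sheaf $I_x$ determines $F_x$ as its support. By duality on $F_x$, the space
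$\Hom(I_x, \mcO_{F_x}) \cong H^1(I_x)^*$ is one dimensional.
So $I_x$ determines $x$, and $j$ is injective.
The same argument applies to tangent vectors.
If a $k[\epsilon]$-point at $x$ induces the trivial deformation of $I_x$,
then taking annihilators shows that it lies in $F_x$.
The resulting inclusion $I_x \otimes k[\epsilon] \to \mcO_{F_x} \otimes k[\epsilon]$
is a unit multiple of the constant one, so the tangent vector is zero.
Thus $j$ is unramified, and $\dim Y=2$.

Let $\Gamma \subset Y \times B$ be the closure of the image of $(j, f)$.
The pull-back of $\mcP$ is flat over the integral scheme $\Gamma$, so its support
is contained in $\Gamma \times_B S$, as this holds over a dense open set.
Hence each $\mcP_y$ is supported on one fiber, and $\Gamma \to Y$ is bijective.

The bundle $\omega_S$ has degree zero on all components of fibers.
So $\mcP_y \otimes \omega_S$ is stable with the same Hilbert polynomial as $\mcP_y$.
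For general $y$ the two sheaves are isomorphic.
By semicontinuity there is a non-zero map between them for every $y \in Y$,
and it is an isomorphism. Now (1) follows from stability, Serre duality and
$\chi(\mcP_y, \mcP_{y'})=-F^2=0$.

The tangent spaces of $\mcM$ along the surface $Y$ therefore have dimension two.
So $\mcM$ is smooth along $Y$, and $Y$ is a connected component.
The map $j$ is then \'etale and injective, which gives (2).
Finally $\Gamma \to Y$ is projective, birational and bijective, hence an isomorphism.
This gives (3).
\end{proof}

Let $\Phi \colon D^b(Y) \to D^b(S)$ be the integral functor with kernel $\mcP$.

\begin{prop} \label{prop:fm}
We have $\chi(\Phi G, \Phi G')=\chi(G, G')$ for all $G, G' \in D^b(Y)$.
Moreover, $j$ extends to an isomorphism $S \cong Y$ over $B$.
\end{prop}
\begin{proof}
With the projections from $Y \times Y \times S$, put
\[
\mcQ:=\dR p_{12*}\dR\sHom(p_{13}^*\mcP,\ p_{23}^*\mcP).
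\]
By Lemma \ref{lem:Y} (1), $\mcQ$ is locally a complex of vector bundles in degrees $0, 1, 2$,
and it is exact off the diagonal. The diagonal has codimension two.
By the acyclicity lemma, $\mcQ \cong \mcN[-2]$ for a sheaf $\mcN$.
The fibers of $\mcN$ along the diagonal are one dimensional, so $\mcN$ is a line bundle
on a subscheme $Z$ supported on the diagonal.

We check that $Z$ is the reduced diagonal.
Let $(y, y') \colon V \to Z$ be a morphism from a local Artinian scheme.
By duality on $S \times V$, a generator of $\Hom(\mcN_V, \mcO_V)$ gives a map
$\mcP_{y'} \to \mcP_y \otimes \omega_S$ which is non-zero on the closed fiber.
It is therefore an isomorphism.
Tensoring with $\omega_S$ defines an endomorphism of the smooth variety $Y$ that fixes every point,
so it is the identity. Hence $y=y'$ as morphisms $V \to Y$.

Thus $\mcN$ is a line bundle on the diagonal. Put $N:=\mcN \otimes \omega_Y$.
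Duality for $Y \times S \to S$ and the projection formula give functorial isomorphisms
\[
\dR\Hom(\Phi G, \Phi G') \cong \dR\Hom(G, G' \otimes N).
\]
The identity of $\Phi\mcO_Y$ corresponds to a section $s$ of $N$.
The identity of $\Phi\mcO_y=\mcP_y$ corresponds to a non-zero map $\mcO_y \to \mcO_y \otimes N$.
By functoriality with respect to $\mcO_Y \to \mcO_y$, this map is $s(y)$.
So $s$ vanishes nowhere and $N \cong \mcO_Y$. This proves the first assertion.

On any smooth projective surface with canonical class $\mathsf{K}$, Riemann--Roch gives
\[
\chi(G', G)-\chi(G, G')=\mathsf{K}\big(\ch_0(G)\ch_1(G')-\ch_0(G')\ch_1(G)\big).
\]
Take $G=\mcO_Y$ and $G'=\mcO_C$, where $C$ is a curve in a fiber of $f'$.
On $Y$ the right hand side is $K_YC$.
For the pair $\Phi G, \Phi G'$ on $S$ it vanishes, because $\Phi G'$ is supported on a fiber.
Hence $K_YC=0$.
Since $K_S$ is nef, $j^{-1}$ extends to a birational morphism $Y \to S$ over $B$.
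The fibers of $f'$ contain no $(-1)$-curves, so it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:extremal}}
Identify $Y$ with $S$, and put $E:=\Phi(\mcO_\Sigma)$.
The sheaf $\mcP|_{\Sigma \times S}$ is supported on $\Sigma \times_B S$, which is finite over $S$.
It is flat over the smooth curve $\Sigma$ with pure one dimensional fibers,
so it has depth two at every closed point of its support.
Its push-forward $E$ is therefore a vector bundle.

Let $x$ be the cusp of the geometric generic fiber $S_\eta \otimes_K \overline{K}$.
The fiber of $\Sigma \to B$ over $\overline{K}$ is a scheme of length $p$ supported at $x$.
So $E_\eta \otimes_K \overline{K}$ has a filtration with $p$ factors, all isomorphic to $I_x$.
Hence $E$ has rank $p$ and $E_\eta$ is semistable.
Suppose that $E_\eta$ is not stable. Since $p \leq 3$, it has a subbundle or a quotient bundle
of rank one and the same slope.
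Over $\overline{K}$ this line bundle is a Jordan--H\"older factor, so it is isomorphic to $I_x$.
But $I_x$ is not invertible at the cusp. Hence $E$ is $\mu_F$-stable.

By Proposition \ref{prop:fm},
\[
\chi(E, E)=\chi(\mcO_\Sigma, \mcO_\Sigma)=-\Sigma^2,
\]
and (\ref{eq:rr}) gives $\Delta(E)=p^2\chi+\Sigma^2$.

Now assume that $\Delta(E) \leq 0$. By Theorem \ref{thm:upper} we then have $\Delta(E)=-c(S)p^2$.
Suppose that $E$ is not $\mu_H$-stable for an ample divisor $H$.
We claim that there are an ample $\bQ$-divisor $H'$ and a saturated subsheaf $0 \neq G \subsetneq E$
such that $G$, $E$ and $E/G$ are $\mu_{H'}$-semistable of the same slope.
If $E$ is $\mu_H$-semistable, take $H'=H$.
Otherwise apply Lemma \ref{lem:wall} with $L=H$ and $L'=F$.
There $t<1$, because $E$ is $\mu_F$-stable, so $H'=tF+(1-t)H$ is ample.

Since $\mu_F(G)<\mu_F(E/G)$, the inequality of Lemma \ref{lem:ext} is strict. So
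\[
-c(S)p=\frac{\Delta(E)}{p}>\frac{\Delta(G)}{\ch_0(G)}+\frac{\Delta(E/G)}{\ch_0(E/G)} \geq -c(S)p,
\]
a contradiction. \qed

\begin{rmk} \label{rmk:direct}
If there are no multiple fibers, an extremal bundle can be written down directly:
\[
E':=\ker\big(f^*f_*\mcO_\Sigma \to \mcO_\Sigma\big).
\]
It has the same generic fiber as $E$, so it is $\mu_F$-stable.
The bundle $f_*\mcO_\Sigma$ has rank $p$ and degree $(p-1)(g-1)$. Hence
$\ch_1(E') \equiv (p-1)(g-1)F-\Sigma$ and $\ch_2(E')=\Sigma^2/2$. By (\ref{eq:sigma}),
\[
\Delta(E')=-(p-1)\big(\Sigma^2+p(2g-2)\big)=-(p-1)(2g-2-p\chi),
\]
in agreement with (\ref{eq:nomult}).
\end{rmk}

\section{Surfaces with fixed Chern numbers} \label{sec:example}

\begin{thm} \label{thm:example}
Let $p \in \{2, 3\}$ and put $n:=6/p$.
For infinitely many $g$ there is a minimal quasi-elliptic surface $S$ of Kodaira dimension one,
over a curve of genus $g$, with
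\[
K_S^2=0, \qquad c_2(S)=12n, \qquad \chi(\mcO_S)=n, \qquad c(S)=\frac{2(p-1)}{p^2}(g-4).
\]
\end{thm}
\begin{proof}
Note that $n$ is a prime different from $p$.
Let $P(t)$ be a polynomial with simple roots whose degree is divisible by $n$,
and let $\pi \colon B \to \bP^1$ be the cyclic covering $w^n=P(t)$.
It is unramified over $\infty$. Its genus $g$ tends to infinity with $\deg P$,
and we assume that $g>4$.
Let $t_0, t_1$ be homogeneous coordinates with $t=t_1/t_0$, put $L:=\pi^*\mcO(1)$,
and consider the Weierstrass fibration $W \to B$ given by
\[
y^2=x^3+\pi^*(t_1t_0^5), \qquad \pi^*(t_1t_0^5) \in H^0(B, L^6).
\]
Over a point of $B$ where $t$ is finite and $\pi$ is unramified, $W$ is smooth.
At a ramification point we have $t=\lambda+u^n$ for a formal parameter $u$ and some $\lambda \in k$.
The constant $\lambda$ can be absorbed in $y$ if $p=2$, and in $x$ if $p=3$.
The singularity is then $y^2=x^3+u^3$, of type $D_4$, or $y^2=x^3+u^2$, of type $A_2$.
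Over $t=\infty$ the singularities are $y^2=x^3+u^5$, of type $E_8$.
All of these are rational double points \cite{art77}.

The minimal resolution $f \colon S \to B$ is therefore a quasi-elliptic fibration with a section,
and it satisfies $\omega_S \cong f^*(\omega_B \otimes L)$ and $\chi(\mcO_S)=\deg L=n$.
So $S$ is minimal of Kodaira dimension one and has no multiple fibers.
The value of $c(S)$ is given by (\ref{eq:nomult}), since $pn=6$.
\end{proof}

On these surfaces the bundle $E'$ of Remark \ref{rmk:direct} has
$\Delta(E')=-2(p-1)(g-4)$, while $2-\chi(\mcO_S) \leq 0$.
So the failure of the constant $2-\chi(\mcO_S)$ can be checked without the Fourier--Mukai transform.

\section{Bridgeland stability conditions} \label{sec:stab}

Let $T$ be a smooth projective surface, $H$ an ample divisor and $\beta$ a $\bQ$-divisor.
Let $\Coh^{H, \beta}(T) \subset D^b(T)$ be the extension closure of the torsion sheaves,
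the $\mu_H$-semistable sheaves of slope greater than $H\beta$,
and the shifts $G[1]$ of $\mu_H$-semistable sheaves $G$ of slope at most $H\beta$.
For a real number $a$, put
\[
Z_{H, \beta, a}:=-\ch_2^{\beta}+a\ch_0+\sqrt{-1}H\ch_1^{\beta}.
\]

We use the following result, which is proved in \cite[Section 6]{kos20}
by the method of \cite{bri08, ab13, bms16}.
\emph{If $C \geq 0$ is such that (\ref{eq:bg}) holds for all slope semistable sheaves on $T$,
and $a>C/2$, then $(Z_{H, \beta, a}, \Coh^{H, \beta}(T))$ is a stability condition
with the support property for the full numerical lattice.}
The proof there uses the constant $C$ only through (\ref{eq:bg}).
It is written for $a=(C+H^2)/2$, and the general case follows by rescaling $H$,
which changes neither the heart nor the semistable objects.

\begin{thm} \label{thm:stab}
Let $S$ be a minimal quasi-elliptic surface of Kodaira dimension one, and $H$ an ample divisor.
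\begin{enumerate}
\item If $a>c(S)/2$, then $(Z_{H, \beta, a}, \Coh^{H, \beta}(S))$ is a stability condition
with the full support property for every $\beta$.
\item Assume that $c(S)>0$. Let $E$ be the bundle of Theorem \ref{thm:extremal}, and put $\beta:=\ch_1(E)/p$.
If $a \leq c(S)/2$, then $Z_{H, \beta, a}$ is not a stability function on $\Coh^{H, \beta}(S)$.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion is the result just quoted, with $C=c(S)$, which is finite by Theorem \ref{thm:upper}.
For the second, $E$ is $\mu_H$-stable of slope $H\beta$, so $E[1] \in \Coh^{H, \beta}(S)$.
We have $\ch_1^{\beta}(E)=0$ and $\ch_2^{\beta}(E)=-\Delta(E)/(2p)=c(S)p/2$. Hence
\[
Z_{H, \beta, a}(E[1])=p\Big(\frac{c(S)}{2}-a\Big)
\]
is a non-negative real number, which is impossible for a stability function.
\end{proof}

\end{document}
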